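\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\newcommand{\I}{\mathbb{I}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ct}[1]{\mathcal{#1}}
\newcommand{\tr}[1]{\lVert #1 \rVert}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Gl}{\mathrm{Gl}}

\title{Automorphisms of a univalent universe and the interval $\nabla 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

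\begin{document}

\begin{abstract}
We show that it is consistent with homotopy type theory that every universe is rigid, meaning that its type of automorphisms is contractible. We derive rigidity from Whitehead's principle and an interval with two properties of the object $\nabla 2$ of the effective topos, and we give a model in which these assumptions hold.

We also construct a model in which the universe has a non-trivial automorphism although weak excluded middle is refuted. Finally, we prove that every automorphism of a universe which is definable in Martin-L\"of type theory with univalence is provably equal to the identity. These results answer questions left open by Booij, Escard\'o, Lumsdaine and Shulman.
\end{abstract}

\maketitle

\section{Introduction}

A constructive definition which applies to all types at once cannot inspect the type it is given. For instance, the only element of
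\[ \prod_{A : \U} (A \to A) \]
that one can write down is the polymorphic identity. Facts of this kind go by the name of parametricity. For a univalent universe they have a geometric meaning: as Kraus observed, the polymorphic automorphisms $\prod_A (A \simeq A)$ form the second loop space of the next universe at the point $\U$. The first loop space is the type $\U \simeq \U$ of automorphisms of the universe. One would expect parametricity to make this type trivial as well, but the usual argument does not apply. Many maps $\U \to \U$ are definable, so invertibility has to enter the proof in an essential way.

The problem was studied by Booij, Escard\'o, Lumsdaine and Shulman \cite{BELS}. Excluded middle allows one to exchange two types without automorphisms, such as $0$ and $1$, and to fix all the others. Conversely, they show that an automorphism $f$ with $f(1) = 0$ yields excluded middle, and that one with $f(0) \neq 0$ yields its double negation. They leave open whether parametricity forces an automorphism to be the identity, and what classical principles follow from an arbitrary non-trivial automorphism. For the type of propositions such questions are well understood, through work of Higgs and Johnstone \cite{Johnstone}. For the universe we know of no earlier model in which it has been shown to be rigid.

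The purpose of this paper is to answer these questions. We prove the following.
\begin{enumerate}
\item[(A)] It is consistent with homotopy type theory that $\U \simeq \U$ is contractible for every universe $\U$ (Theorem \ref{consistency}).
\item[(B)] An automorphism which changes some truncation of some type implies an unprovable consequence of weak excluded middle (Corollary \ref{taboo}). But it does not imply excluded middle, or even the double negation of weak excluded middle (Theorem \ref{exotic}).
\item[(C)] In Martin-L\"of type theory with univalent universes every closed term of type $\U \simeq \U$ is provably equal to the identity (Theorem \ref{definable}).
\end{enumerate}

Our setting resembles that of Frumin and Van den Berg \cite{FvdB}. They do homotopy theory inside a topos using only an interval, a class of monomorphisms and finite constructions such as the Leibniz product. In the effective topos they take all monomorphisms and the interval $\nabla 2$, whose two points are distinct but cannot be separated. The contractible objects are then the injective ones. We use a similar interval inside type theory, to study the universe itself. The universe is injective by a theorem of Escard\'o \cite{Escardo}, so every partial cube of types has a filler. Our main observation is that one learns much more by asking when a filler is \emph{unique}. An automorphism has to preserve uniqueness of fillers, and it follows that it preserves the existence of sections of a partial cube. By taking Leibniz products we deduce that it preserves the connectivity of the type of sections, and this is enough to recover a type from its position in the universe. We take the interval $\nabla 2$ of our model from \cite{FvdB}, but we need neither the connections nor the fibrations.

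Intervals have been used before to internalise parametricity, notably by Bernardy, Coquand and Moulin \cite{BCM}, Cavallo and Harper \cite{CH} and Aberl\'e \cite{Aberle}. The cones of Section 3.2 are a version of the types which turn a predicate into a line of types in those papers, and Lemma \ref{retract} adapts their argument for the polymorphic identity. The new steps in the proof of (A) are Lemma \ref{support} and Proposition \ref{connectivity}.

The paper is organised as follows. Section 2 collects the facts on connected types and joins that we need. Section 3 introduces our axioms for an interval, and in Section 4 we derive rigidity from them. In Section 5 we verify the axioms for $\nabla 2$ in a presheaf $\infty$-topos. Section 6 contains the model with a non-trivial automorphism, and Section 7 deals with definable automorphisms.

Sections 2--4 take place in homotopy type theory \cite{hottbook}, with universes which are closed under pushouts and truncations up to equivalence. For the models of Sections 5 and 6 we work in {\bf ZFC} with a proper class of inaccessible cardinals.

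\section{Type-theoretic definitions}

In this section we fix our terminology and recall some standard facts. Throughout, $\U$ is a univalent universe. For a family $X : S \to \U$ we write $\Pi X$ for the type $\prod_{s : S} X(s)$ of its sections.

\begin{defi}
A type $A$ is \emph{rigid} if $A \simeq A$ is contractible. It is \emph{$n$-connected} if $\tr{A}_n$ is contractible, and \emph{$\infty$-connected} if it is $n$-connected for all $n$. A map is $n$-connected if its fibres are. \emph{Whitehead's principle} for $\U$ says that every $\infty$-connected type in $\U$ is contractible.
\end{defi}

So the $(-1)$-connected types are the merely inhabited ones, and the $(-1)$-connected maps are the surjections.

\begin{lemm}\label{conn}
Let $n \geq -1$.
\begin{enumerate}
\item A type is $(n+1)$-connected if and only if it is merely inhabited and its identity types are $n$-connected.
\item If $g : A \to B$ is $n$-connected, then $A$ is $n$-connected if and only if $B$ is.
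\item If $A$ and $B$ are $n$-connected and $C$ is $(n+1)$-connected, then any pullback $A \times_C B$ is $n$-connected. In particular, any map $A \to C$ is $n$-connected.
\item A surjection $g$ for which all the maps $\mathsf{ap}_g : (x = y) \to (gx = gy)$ are $n$-connected is $(n+1)$-connected.
\end{enumerate}
\end{lemm}
\begin{proof}
For (1) and (2), see \cite[Chapter 7]{hottbook}. The fibres of $A \times_C B \to A \times B$ are identity types of $C$, so (3) follows from these. The identity types of a fibre of $g$ are fibres of $\mathsf{ap}_g$, so (4) follows from (1).
\end{proof}

The \emph{join} $p * Z$ of a proposition $p$ and a type $Z$ is the pushout of the projections $p \leftarrow p \times Z \to Z$. It is contractible when $p$ holds, and it is the disjunction $p \lor Z$ when $Z$ is a proposition. The maps $\inl$ and $\inr$ are jointly surjective.

\begin{lemm}\label{join}
For $z, z' : Z$ there is an equivalence $(\inr\, z = \inr\, z') \simeq p * (z = z')$ under which $\mathsf{ap}_{\inr}$ corresponds to $\inr$. If $Z$ is an $n$-type, then so is $p * Z$.
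\end{lemm}
\begin{proof}
The operation $p * -$ is a lex modality, and these are properties of all lex modalities; see \cite[Section 3]{RSS}.
\end{proof}

It will cost us nothing to treat truncated universes along with $\U$. So from now on $\V$ stands either for $\U$ or for the type $\U^{\leq d}$ of $d$-types in $\U$, for some $d \geq -1$. In both cases $\V$ contains the propositions of $\U$. It is closed under $\Sigma$-types, identity types, joins with propositions and products indexed by arbitrary types in $\U$.

\section{An axiomatic set-up}

In this section we state our assumptions and construct the partial cubes and lines of types with which we will probe the universe.

\begin{defi}\label{interval}
A \emph{uniform interval} for $\U$ is a set $\I : \U$ with two points $0 \neq 1$ such that:
\begin{enumerate}
\item $\I$ is projective: for every $Z : \I \to \U$ we have $\left( \prod_i \tr{Z(i)} \right) \to \tr{\Pi Z}$.
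\item Every map $\I \to 1 + 1$ is constant.
\end{enumerate}
\end{defi}

In the effective topos $\nabla 2$ is internally projective and has only constant maps into discrete objects. These are the two facts on which the description of the discrete reflection in \cite[Section 7]{FvdB} rests. Note that $\I$ has nothing to do with the identity types: by a path or a connected type we always mean the usual notions of homotopy type theory.

For the rest of this section and all of the next we assume that a uniform interval is given.

\begin{lemm}\label{uniform}
Let $\varphi$ be a family of propositions and $Z$ a family of types in $\U$, both indexed by $\I^m$, and suppose that $\varphi$ fails at some point. If $\varphi(j) \lor \tr{Z(j)}$ holds for all $j$, then $\Pi Z$ is merely inhabited.
\end{lemm}
\begin{proof}
By induction on $m$, both axioms hold for $\I^m$. By the first there merely is a section of $j \mapsto \varphi(j) + Z(j)$. By the second it takes all its values in the same summand, and this cannot be the left one.
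\end{proof}

\subsection{Shapes}

The \emph{corner} is the subtype
\[ \LL = \{ (i,j) : \I \times \I \mid i = 0 \lor j = 0 \}, \]
which is the domain of the Leibniz product $\partial_0 \hat\otimes \partial_0$ of \cite{FvdB}. Since disjunctions are joins and $\Sigma$ preserves pushouts, $\LL$ is the pushout of two copies of $\I$ along the point $0$.

\begin{defi}
A \emph{shape} is a type of the form $\I^k \times \LL^l$ with $k, l : \N$.
\end{defi}

Up to equivalence, shapes are closed under products with $\I$ and with $\LL$.

\begin{lemm}\label{corner}
Let $W : S \times \LL \to \V$ be a family, with restrictions $W_0, W_1 : S \times \I \to \V$ to the two sides of the corner and $W_\circ : S \to \V$ to its vertex. Then
\[ \Pi W \simeq \Pi W_0 \times_{\Pi W_\circ} \Pi W_1. \]
Moreover, any $W_0, W_1, W_\circ$ together with equivalences $W_k(s,0) \simeq W_\circ(s)$ arise in this way from some $W$.
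\end{lemm}
\begin{proof}
This is the universal property of the pushout, combined with univalence for the second statement.
\end{proof}

\begin{lemm}\label{products}
Products indexed by $\I$ preserve $n$-connected types. Products indexed by a shape preserve $\infty$-connected types.
\end{lemm}
\begin{proof}
The first statement is projectivity for $n = -1$. It follows for all $n$ by induction, using Lemma \ref{conn}.1 and function extensionality. By Lemmas \ref{corner} and \ref{conn}.3, a product of $(n+1)$-connected types indexed by $\LL$ is then $n$-connected. The second statement follows.
\end{proof}

\subsection{Cones}

\begin{defi}
The \emph{cone} on a type $A : \V$ with a point $a : A$ is the family $\delta_{A,a} : \I \to \V$ given by
\[ \delta_{A,a}(i) = \sum_{x : A} \big( (i = 0) * (a = x) \big). \]
It has a section $\pt(i) = (a, \inr\, \refl)$. The first projection is an equivalence $\varepsilon : \delta_{A,a}(0) \simeq A$ with $\varepsilon(\pt(0)) = a$.
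\end{defi}

\begin{prop}\label{cone}
The type $\Pi \delta_{A,a}$ is $\infty$-connected.
\end{prop}
\begin{proof}
For $Z : \I \to \U$ consider the map
\[ \kappa_Z : \prod_i Z(i) \to \prod_i \big( (i = 0) * Z(i) \big) \]
induced by $\inr$. We show by induction on $n$ that every $\kappa_Z$ is $n$-connected.

If $w$ lies in the codomain, then for each $i$ either $i = 0$ or $w(i)$ merely has a preimage under $\inr$. Since $1 \neq 0$, Lemma \ref{uniform} shows that $w$ merely has a preimage under $\kappa_Z$. So $\kappa_Z$ is surjective. By function extensionality and Lemma \ref{join}, the action of $\kappa_Z$ on $z = z'$ is equivalent to $\kappa_{Z'}$, where $Z'(i) = (z(i) = z'(i))$. The induction step therefore follows from Lemma \ref{conn}.4.

Summing these maps over $x : \I \to A$, we obtain a map
\[ \sum_{x : \I \to A} \prod_i (a = x(i)) \longrightarrow \sum_{x : \I \to A} \prod_i \big( (i = 0) * (a = x(i)) \big) \simeq \Pi \delta_{A,a} \]
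which is $n$-connected for all $n$. Its domain is contractible, so we are done by Lemma \ref{conn}.2.
\end{proof}

\section{Rigidity of the universe}

We now show that an automorphism $f$ of $\V$ preserves the connectivity of types of sections over shapes, and deduce that it is the identity. For a family $X : S \to \V$ we write $fX$ for $f \circ X$.

\subsection{Existence of sections}

The first lemma does not involve the interval. The idea is to enlarge the domain $p$ of a partial type to a proposition $q$ beyond which its image under $f$ can be extended in only one way.

\begin{lemm}\label{support}
Let $f : \V \simeq \V$, let $p : \U$ be a proposition and let $X : p \to \V$. Then
\[ \Pi X \to p \lor \tr{\Pi (fX)}. \]
\end{lemm}
\begin{proof}
Let $q$ be the proposition $p \lor \tr{\Pi(fX)}$, and consider the types $B = \Pi X$ and $B' = q \times B$ in $\V$. For every $v : q$ we have a path $B' = B$, and hence a path $fB' = fB$. Therefore
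\begin{equation}\label{agree}
q \times fB' \simeq q \times fB.
\end{equation}
For every $u : p$ evaluation at $u$ gives a path $B = X(u)$, and since $p$ implies $q$ we also get a path $B' = X(u)$. Transporting along these paths defines maps $fB \to \Pi(fX)$ and $fB' \to \Pi(fX)$. So both $fB$ and $fB'$ imply $q$, and (\ref{agree}) becomes $fB' \simeq fB$. By univalence and the invertibility of $f$ we get $B' = B$. Hence $B$ implies $q$.
\end{proof}

\begin{prop}\label{sections}
Let $f : \V \simeq \V$ and let $X : S \to \V$ be a family on a shape. If $\Pi X$ is merely inhabited, then so is $\Pi (fX)$.
\end{prop}
\begin{proof}
The shape $S$ is a subtype of a cube. After replacing it by the equivalent type $S \times \{0\}$ in a cube of one dimension more, we may assume that $S = \sum_{j : \I^m} \varphi(j)$, where $\varphi$ fails at some point. A section of $X$ gives an element of $\prod_{u : \varphi(j)} X(j,u)$ for each $j$. So by Lemma \ref{support} we have
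\[ \varphi(j) \lor \Big\lVert \prod_{u : \varphi(j)} fX(j,u) \Big\rVert \]
for all $j$, and Lemma \ref{uniform} applies.
\end{proof}

\subsection{Connectivity of sections}

\begin{prop}\label{connectivity}
Let $f : \V \simeq \V$ and let $X : S \to \V$ be a family on a shape. If $\Pi X$ is $n$-connected, then so is $\Pi(fX)$.
\end{prop}
\begin{proof}
We use induction on $n \geq -1$, simultaneously for all $f$, $S$ and $X$. The base case is Proposition \ref{sections}.

Suppose that $\Pi X$ is $(n+1)$-connected. Then $\Pi(fX)$ is merely inhabited, so it suffices to show that $x_0 = x_1$ is $n$-connected for all $x_0, x_1 : \Pi(fX)$. For $k = 0, 1$ define $W_k : S \times \I \to \V$ by
\[ W_k(s,i) = \delta_{fX(s),\, x_k(s)}(i). \]
By Proposition \ref{cone} and Lemma \ref{products} the types $\Pi W_k$ are $\infty$-connected. Using the equivalences $\varepsilon : W_k(s,0) \simeq fX(s)$, we glue $W_0$ and $W_1$ to a family $W : S \times \LL \to \V$ with $W_\circ = fX$.

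Lemma \ref{corner}, applied to $f^{-1}W$, shows that $\Pi(f^{-1}W)$ is a pullback of the form
\[ \Pi(f^{-1}W_0) \times_{\Pi X} \Pi(f^{-1}W_1). \]
The two factors are $n$-connected by the induction hypothesis for $f^{-1}$ and $S \times \I$. So this pullback is $n$-connected by Lemma \ref{conn}.3. The induction hypothesis for $f$ and $S \times \LL$ now tells us that
\[ \Pi W \simeq \Pi W_0 \times_{\Pi(fX)} \Pi W_1 \]
is $n$-connected. Since $\Pi W_0 \times \Pi W_1$ is $(n+1)$-connected, the projection $\Pi W \to \Pi W_0 \times \Pi W_1$ has $n$-connected fibres, again by Lemma \ref{conn}.3. The map $\Pi W_k \to \Pi(fX)$ sends the section $\pt$ to $x_k$, so the fibre over $(\pt, \pt)$ is $x_0 = x_1$.
\end{proof}

\subsection{Polymorphic maps}

\begin{lemm}\label{retract}
Let $F : \V \to \U$ be such that $\Pi(F\delta_{A,a})$ is contractible for all $A : \V$ and $a : A$. Then $\prod_{A : \V} (A \to FA)$ is contractible.
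\end{lemm}
\begin{proof}
We show that this type is a retract of the contractible type $\prod_A \prod_{a} \Pi(F\delta_{A,a})$. In one direction send $g$ to $\lambda A\, a\, i.\, g_{\delta_{A,a}(i)}(\pt(i))$. In the other direction evaluate at $i = 0$ and transport along the path $\delta_{A,a}(0) = A$ given by $\varepsilon$. Any $g$ commutes with transport, so the composite sends $g$ to $\lambda A\, a.\, g_A(\varepsilon(\pt(0))) = g$.
\end{proof}

We can now prove the main result.

\begin{theo}\label{main}
Suppose that there is a uniform interval for $\U$.
\begin{enumerate}
\item For every $d \geq -1$ the type $\U^{\leq d}$ is rigid.
\item If Whitehead's principle holds for $\U$, then $\U$ is rigid.
\item For every $f : \U \simeq \U$ and $n \geq -1$ we have $\prod_{A : \U} (\tr{A}_n \simeq \tr{fA}_n)$.
\end{enumerate}
\end{theo}
\begin{proof}
In the first two cases every $\infty$-connected type in $\V$ is contractible. So for any $h : \V \simeq \V$ the types $\Pi(h\delta_{A,a})$ are contractible by Propositions \ref{cone} and \ref{connectivity}. By Lemma \ref{retract}, the type $\prod_A (A \to hA)$ is contractible.

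Let $f : \V \simeq \V$. Taking $h = f$ we get maps $\theta_A : A \to fA$, and taking $h = f^{-1}$ we get maps $\sigma_A : fA \to f^{-1}fA \simeq A$. Taking $h = \id$ we see that $\prod_A (A \to A)$ is contractible, and hence so is the equivalent type $\prod_A (fA \to fA)$. It follows that $\sigma_A \theta_A = \id$ and $\theta_A \sigma_A = \id$. By univalence and function extensionality we obtain a path $\id = f$. As we have such a path for every $f$, the type $\V \simeq \V$ is contractible.

For (3), let $h : \U \simeq \U$ and write $Z = h\delta_{A,a}$, so that $\Pi Z$ is $\infty$-connected. The map $\Pi Z \to \prod_i \tr{Z(i)}_n$ is $n$-connected by Lemma \ref{products}. Its codomain is thus an $n$-connected $n$-type, hence contractible. By Lemma \ref{retract},
\[ \prod_A (\tr{A}_n \to \tr{hA}_n) \simeq \prod_A (A \to \tr{hA}_n) \]
is contractible. As before, the cases $h = f, f^{-1}, \id$ provide mutually inverse maps between $\tr{A}_n$ and $\tr{fA}_n$.
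\end{proof}

\section{A model with the interval $\nabla 2$}

In this section we show that the hypotheses of Theorem \ref{main} can be met. We rely on the following result, due to Shulman \cite{Shulman19}; see Stenzel \cite{Stenzel} for the comparison between the two notions of smallness involved.

\begin{theo}\label{semantics}
Every Grothendieck $\infty$-topos is presented by a model of homotopy type theory with propositional resizing. Its universes can be taken to present the classifiers of the relatively $\kappa$-compact maps, for any increasing sequence of sufficiently large inaccessible cardinals $\kappa$.
\end{theo}

\begin{prop}\label{presheaves}
Let $\ct{C}$ be a small category with finite products. Let $I$ be an object with two points $1 \rightrightarrows I$ such that the two composites $c \to 1 \rightrightarrows I$ are distinct for every object $c$. Then in the $\infty$-topos of presheaves of spaces on $\ct{C}$ the representable $\I = \mathbf{y}I$ is a uniform interval for every universe, and Whitehead's principle holds.
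\end{prop}
\begin{proof}
The presheaf $\I$ is $0$-truncated, and the equaliser of its two points is empty. Let $Z$ be a family over $\Theta \times \I$. Since $\mathbf{y}c \times \I = \mathbf{y}(c \times I)$, the fibre of $\prod_{\I} Z$ over $\theta \in \Theta(c)$ is the fibre of $Z$ over the point $(\theta \pi_1, \pi_2)$ of $(\Theta \times \I)(c \times I)$. Truncations of families are computed fibre by fibre, so the comparison map $\tr{\prod_{\I} Z} \to \prod_{\I} \tr{Z}$ is an equivalence. Applying this to the generic family, over $\Theta = \U^{\I}$, gives projectivity.

The presheaf $1 + 1$ is constant, so the same formula shows that $1 + 1 \to (1+1)^{\I}$ is an equivalence. Finally, an $\infty$-connected family has weakly contractible fibres at every stage, and is therefore contractible.
\end{proof}

\begin{example}
Let $\ct{C}$ be the category of non-empty finite sets and $I = 2$. The global sections functor on presheaves of sets has a right adjoint $\nabla$ with $\nabla X(c) = X^c$, so here $\I$ is precisely $\nabla 2$. The cartesian and De Morgan cube categories are further examples.
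\end{example}

\begin{theo}\label{consistency}
There is a model of homotopy type theory with propositional resizing in which every universe is rigid. Consequently, the rigidity of a universe is independent of homotopy type theory.
\end{theo}
\begin{proof}
Combine Theorem \ref{main} with Theorem \ref{semantics} and Proposition \ref{presheaves}. For independence, note that excluded middle holds in the $\infty$-topos of spaces, where one can therefore exchange $0$ and $1$.
\end{proof}

Recall that \emph{weak excluded middle} states that $\lnot p \lor \lnot\lnot p$ holds for all propositions $p$.

\begin{coro}\label{taboo}
Let $\mathsf{NI}$ be the statement that there is no uniform interval for $\U$. Then $\mathsf{NI}$ follows from weak excluded middle and is not provable in homotopy type theory. If there are $f : \U \simeq \U$, $A : \U$ and $n \geq -1$ with $\lnot (\tr{A}_n \simeq \tr{fA}_n)$, then $\mathsf{NI}$ holds.
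\end{coro}
\begin{proof}
Deciding $\lnot(i = 0)$ defines a map $\I \to 1 + 1$ which separates $0$ from $1$. The other two claims follow from Proposition \ref{presheaves} and Theorem \ref{main}.3.
\end{proof}

\section{An automorphism without excluded middle}

In this section we show that the conclusion of Corollary \ref{taboo} cannot be strengthened to the double negation of weak excluded middle. As in \cite{BELS} we exchange two rigid spaces. The difference is that we choose two which a certain left exact functor cannot tell apart, and then pass to the coalgebras for that functor. We write $\ct{S}$ for the $\infty$-category of spaces.

\subsection{Two rigid spaces}

For an ultrafilter $D$ let $G : \ct{S} \to \ct{S}$ be the ultrapower functor $GX = \operatorname{colim}_{J \in D} X^J$. It is accessible and preserves finite limits and finite coproducts.

\begin{lemm}
There are rigid connected $1$-types $A \not\simeq B$ and an ultrafilter $D$ for which there is an equivalence $e : GA \simeq GB$.
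\end{lemm}
\begin{proof}
The symmetric group $H$ of an infinite set has trivial centre and no outer automorphisms \cite[Section 8.2]{DM}, so $K(H,1)$ is rigid. These groups have arbitrarily large cardinalities, while there are only continuum many complete theories of groups. So two of them, say $H$ and $H'$, are elementarily equivalent without being isomorphic. By the Keisler--Shelah theorem \cite{Shelah} they have isomorphic ultrapowers for some $D$. Since $G$ sends $K(H,1)$ to the classifying space of the ultrapower of $H$, we can take $A = K(H,1)$ and $B = K(H',1)$.
\end{proof}

Fix such data and put $FX = GX \times GX$. Given a map of spaces $\pi : E \to Y$, split $Y$ as $Y_A + Y_B + Y'$, according to whether the fibre is equivalent to $A$, to $B$ or to neither. By rigidity the map $\pi$ has an essentially unique trivialisation over $Y_A$ and over $Y_B$. So we can write
\[ E = Y_A \times A + Y_B \times B + E' \quad \text{and define} \quad E^\sharp = Y_A \times B + Y_B \times A + E', \]
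with projection $\pi^\sharp : E^\sharp \to Y$. The map $(1 \times e) + (1 \times e^{-1}) + 1$ is an equivalence $GE \simeq GE^\sharp$ over $GY$. Its product with itself is an equivalence
\[ \tau_\pi : FE \simeq FE^\sharp \quad \text{over } FY. \]
These formulas show that:
\begin{enumerate}
\item[(a)] $\pi^\sharp$ and $\tau_\pi$ are stable under base change in $Y$.
\item[(b)] $\pi^{\sharp\sharp} \simeq \pi$, and under this identification $\tau_{\pi^\sharp} \simeq \tau_\pi^{-1}$.
\end{enumerate}

\subsection{The topos of coalgebras}

Let $\ct{E}$ be the $\infty$-category of spaces $\Theta$ equipped with a map $t : \Theta \to F\Theta$.

\begin{prop}\label{coalgebras}
$\ct{E}$ is a Grothendieck $\infty$-topos in which the negation of weak excluded middle holds. For sufficiently large inaccessible $\kappa$, a map in $\ct{E}$ is relatively $\kappa$-compact if and only if the underlying map of spaces has $\kappa$-small fibres.
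\end{prop}
\begin{proof}
The category $\ct{E}$ is the lax equaliser of the identity and the accessible left exact functor $F$. By \cite[Proposition II.1.5]{NS} it is presentable, and the forgetful functor to $\ct{S}$ is conservative and preserves colimits and finite limits. So it inherits the Giraud axioms \cite[Theorem 6.1.0.6]{Lurie} from $\ct{S}$.

For large $\kappa$ the forgetful functor preserves $\kappa$-compact objects. It also reflects them, because the space of maps $\Theta \to \Theta'$ in $\ct{E}$ is the equaliser of two maps $\ct{S}(\Theta, \Theta') \rightrightarrows \ct{S}(\Theta, F\Theta')$, and $F$ preserves $\kappa$-filtered colimits. Every point of a coalgebra is in the image of a $\kappa$-compact one, and the description of the relatively $\kappa$-compact maps follows.

On finite sets $G$ is the identity. Consider the coalgebra $\{a,b,c\}$ with $t(a) = (a,a)$, $t(b) = (b,b)$ and $t(c) = (a,b)$. Its subobject $\{a\}$ has negation $\{b\}$ and double negation $\{a\}$, and the union of these two omits $c$. So weak excluded middle is not valid in $\ct{E}$. By conservativity every subterminal object is initial or terminal, so its negation is valid.
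\end{proof}

\begin{theo}\label{exotic}
There is a model of homotopy type theory which validates the negation of weak excluded middle, and in which every universe $\U$ has an automorphism $f$ with $fX \neq X$ for some $X$. Both $X$ and $fX$ are $1$-types.
\end{theo}
\begin{proof}
We use the model in $\ct{E}$, with all the cardinals $\kappa$ larger than $A$, $B$ and $D$. An object of $\ct{E}/\Theta$ amounts to a space $X$ over $\Theta$ together with a map
\[ m : X \to \Theta \times_{F\Theta} FX \]
over $\Theta$, which we call its comparison map. Let $X^\sharp$ be the domain of $m^\sharp$. The equivalence $\tau_m : FX \simeq FX^\sharp$ lies over $F\Theta$, so it induces an equivalence $w : \Theta \times_{F\Theta} FX \simeq \Theta \times_{F\Theta} FX^\sharp$. We make $X^\sharp$ into an object of $\ct{E}/\Theta$ with comparison map $w m^\sharp$. If $X \to \Theta$ has $\kappa$-small fibres, then so does $X^\sharp \to \Theta$.

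Since $F$ is left exact, the comparison map of a pullback of $X$ along $\Theta' \to \Theta$ is the pullback of $m$. So by (a) the operation $X \mapsto X^\sharp$ commutes with pullback. It is also an involution. Indeed, by (a) and (b) we have $(wm^\sharp)^\sharp \simeq wm$ and $\tau_{wm^\sharp} \simeq \tau_m^{-1}$, so the comparison map of $X^{\sharp\sharp}$ is $w^{-1}wm \simeq m$.

Let $\El$ be the generic family over $\U$ and let $f : \U \to \U$ classify $\El^\sharp$. Then $f \circ f$ classifies
\[ f^*(\El^\sharp) \simeq (f^*\El)^\sharp \simeq \El^{\sharp\sharp} \simeq \El. \]
Therefore $f \circ f \simeq \id$, and $f$ is an automorphism.

Now let $X = A + \{u, v\}$, where $t$ sends $A$ to $(u,u)$ and both $u$ and $v$ to $(v,v)$. The fibres of $t : X \to FX$ are $A$, $2$ and $\emptyset$, so those of the structure map of $fX = X^\sharp$ are $B$, $2$ and $\emptyset$. The same fibres occur in the comparison maps of $\Theta \times X$ and $\Theta \times X^\sharp$, for any non-empty $\Theta$. So these two objects are not equivalent over $\Theta$. Hence the type $fX = X$ is interpreted by the initial object. The underlying spaces of $X$ and $X^\sharp$ are $1$-types, and the forgetful functor reflects truncatedness.
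\end{proof}

\section{Definable automorphisms}

By Theorem \ref{consistency} no automorphism can be proved to be non-trivial. In this section we show that a definable one can be proved to be trivial. The argument follows that of Section 4, with gluing models in place of shapes. Since we can glue along products indexed by arbitrary types, one step of the induction will suffice and Whitehead's principle is not needed.

Let $\T$ be Martin-L\"of type theory with $1$, $\N$, $\Sigma$, $\Pi$, identity types, function extensionality and a cumulative hierarchy of univalent universes $\U_n$. Let $\ct{T}$ be its syntactic model.

\subsection{Gluing}

Call a functor $\Gamma : \ct{D} \to \ct{C}$ between models of $\T$ \emph{admissible} if it preserves the terminal object, fibrations, pullbacks of fibrations and homotopy equivalences, and if for some $k$ it sends $\U_n$-small fibrations to $\U_{n+k}$-small ones for all $n$. Any larger $k$ then works too. We use the following theorem of Shulman \cite{Shulman15, Shulman17}, applied to $\ct{C}$ with its universes renumbered; see \cite{KHS} for a presentation of gluing in terms of categories with families.

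\begin{theo}\label{gluing}
For an admissible $\Gamma$ and such a $k$ there is a model $\Gl(\Gamma)$ of $\T$ whose objects are pairs $(B, P)$, with $B$ in $\ct{D}$ and $P$ a type over $\Gamma B$. The projection to $\ct{D}$ is a strict morphism of models. The $n$-th universe is $(\U_n, \lambda b.\, (\Gamma\El)(b) \to \U_{n+k})$. A map is an equivalence if and only if it induces equivalences on $B$ and on $\sum_{x : \Gamma B} P(x)$.
\end{theo}

The natural numbers do not have to be preserved by $\Gamma$. They are given by $\N$ with the family $x \mapsto \sum_{n : \N} R(n,x)$, where $R(0,x) = (\Gamma(0) = x)$ and $R(n+1,x) = \sum_y R(n,y) \times (\Gamma(\mathsf{succ})(y) = x)$. Recursion on $n$ and path induction define an eliminator with strict computation rules.

Fix a universe $\U = \U_n$ and a closed term $f : \U \simeq \U$ of $\T$, and write $f$ also for its interpretation in any model. For a closed $B : \U$ in $\ct{D}$, the interpretation of $f$ in $\Gl(\Gamma)$ provides an equivalence
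\begin{equation}\label{action}
T : (\Gamma B \to \U_{n+k}) \simeq (\Gamma(fB) \to \U_{n+k}) \quad \text{with} \quad f(B,P) = (fB, TP).
\end{equation}
For a proposition $q$ we abbreviate $M \to q$ as $\lnot_q M$.

\begin{lemm}\label{glsupport}
Let $\Gamma : \ct{D} \to \ct{T}$ be admissible, let $B : \U$ be closed in $\ct{D}$ and let $q$ be a closed proposition of $\T$. Then $\T$ proves $\lnot_q \Gamma B \leftrightarrow \lnot_q \Gamma(fB)$.
\end{lemm}
\begin{proof}
Choose $k$ so large that $q : \U_{n+k}$, and assume $\Gamma(fB) \to q$. The constant families $P = \lambda x.1$ and $Q = \lambda x.q$ on $\Gamma B$ are equal if $q$ holds. So $TP(y) = TQ(y)$ for every $y : \Gamma(fB)$, and hence $TP = TQ$. Therefore $P = Q$, which gives $\Gamma B \to q$. For the converse use $T^{-1}$.
\end{proof}

For two families on the same type write $\langle P, Q \rangle = \sum_x P(x) \times Q(x)$.

\begin{lemm}\label{glpair}
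With $\Gamma$, $B$ and $q$ as above and $T$ as in {\rm (\ref{action})}, let $P, Q : \Gamma B \to \U_{n+k}$ be closed. Then $\T$ proves $\lnot_q \langle P, Q \rangle \leftrightarrow \lnot_q \langle TP, TQ \rangle$.
\end{lemm}
\begin{proof}
Let $\ct{D}'$ be the result of gluing along $(\Gamma, \Gamma) : \ct{D} \to \ct{T} \times \ct{T}$. Its objects are triples $(B,P,Q)$. Its structure is computed separately in the last two components, so $f(B,P,Q) = (fB, TP, TQ)$.

The functor $\ct{D}' \to \ct{T}$ sending $(B,P,Q)$ to $\langle P, Q \rangle$ is admissible. Indeed, it is a pullback of functors preserving the relevant limits, it sends a small dependent triple to a small dependent $\Sigma$-type, and it preserves equivalences by the last clause of Theorem \ref{gluing}. Apply Lemma \ref{glsupport} to this functor.
\end{proof}

\begin{prop}\label{glconn}
With $\Gamma$, $B$ and $q$ as above, suppose that $\Gamma B$ is contractible and that $x_0, x_1 : \Gamma(fB)$ are closed terms. Then $\T$ proves $\lnot_q \lnot_q (x_0 = x_1)$.
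\end{prop}
\begin{proof}
Put $P_j = T^{-1}(\lambda y.\, x_j = y)$, so that $\langle TP_i, TP_j \rangle \simeq (x_i = x_j)$. Since $\langle TP_j, TP_j \rangle$ is inhabited, Lemma \ref{glpair} gives $\lnot_q\lnot_q \langle P_j, P_j \rangle$ for $j = 0, 1$. As $\Gamma B$ is contractible, there is a map $\langle P_0, P_0 \rangle \times \langle P_1, P_1 \rangle \to \langle P_0, P_1 \rangle$. So $\lnot_q\lnot_q \langle P_0, P_1 \rangle$ holds, and Lemma \ref{glpair} turns this into $\lnot_q\lnot_q (x_0 = x_1)$.
\end{proof}

\subsection{Triviality of closed automorphisms}

\begin{theo}\label{definable}
For every closed term $f : \U_n \simeq \U_n$ of $\T$ there is a closed term of type $f = \id$.
\end{theo}
\begin{proof}
Let $\ct{G}$ be the result of gluing along the identity functor of $\ct{T}$, with $k = 0$. Interpreting $f$ in $\ct{G}$ gives a closed term $T : \prod_{A : \U} \big( (A \to \U) \simeq (fA \to \U) \big)$. Define
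\[ Z(A,a) = \sum_{b : fA} T_A(\lambda x.\, a = x)(b). \]
We will show that $\T$ proves $\prod_{A,a} Z(A,a)$.

Let $K$ be a closed type with a closed family of pointed types $(A_z, a_z)$ in $\U$, indexed by $z : K$. Let $\ct{D}$ be the model of types of $\ct{G}$ in the context $(K, \lambda z.1)$. Its objects are pairs of families $B(z)$ and $P(z,b)$, and we put
\[ \Gamma(B,P) = \prod_{z : K} \sum_{b : B(z)} P(z,b). \]
This functor is admissible: $\prod_K$ preserves limits and fibrations, it preserves equivalences by function extensionality, and $K$ lies in some universe. For the closed element $Y = (A_z, \lambda x.\, a_z = x)$ of $\U$ in $\ct{D}$, the type $\Gamma Y$ is contractible and $\Gamma(fY) = \prod_z Z(A_z, a_z)$.

First take $K = \sum_{A,a} Z(A,a) \times Z(A,a)$. Let $x_0, x_1 : \Gamma(fY)$ be the two projections, and let $q$ state that every $Z(A,a)$ is a proposition. Then $x_0 = x_1$ implies $q$, so $q$ is provable by Proposition \ref{glconn}.

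Next take $K = \sum_{A : \U} A$ and $q = \Gamma(fY) = \prod_{A,a} Z(A,a)$, which is a proposition by what we have just shown. Lemma \ref{glsupport} gives $\Gamma Y \to q$, so $q$ is provable.

Taking first projections we obtain a closed term $\theta : \prod_A (A \to fA)$. The same argument for $f^{-1}$ yields a closed term $\sigma : \prod_A (fA \to A)$. Now every closed $g : \prod_A (A \to A)$ is provably the identity: its interpretation in $\ct{G}$ gives $P(a) \to P(g_A(a))$ for all $P : A \to \U$, and we can take $P(x) = (a = x)$. Reindexing along $f$ is an equivalence from $\prod_A (A \to A)$ to $\prod_A (fA \to fA)$ which preserves the identity, so the same holds for closed terms of the latter type. Hence $\theta$ and $\sigma$ are mutually inverse, and $f = \id$ by univalence.
\end{proof}

The proof applies without change to any extension of $\T$ for which Theorem \ref{gluing} holds.

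\section{Conclusions and future research directions}

\subsection{Summary}

A projective interval whose endpoints cannot be separated makes the universe of $d$-types rigid for every $d$. In the presence of Whitehead's principle it makes the whole universe rigid, and $\nabla 2$ is such an interval in presheaves on non-empty finite sets. The existence of a non-trivial automorphism is therefore unprovable, although it is compatible with the negation of weak excluded middle. In Martin-L\"of type theory with univalence all definable automorphisms are provably trivial.

\subsection{Future research questions}

We do not know whether Whitehead's principle can be removed from Theorem \ref{main}.2. Our argument only measures connectivity, so a proof would need a way of detecting $\infty$-connected types.

Theorems \ref{consistency} and \ref{exotic} cover type theory with pushouts and truncations, but Theorem \ref{definable} is stated without them. Including them is a matter of extending Theorem \ref{gluing}, which we have not done here.

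Finally, Corollary \ref{taboo} gives a necessary condition for the existence of an automorphism which changes a truncation. It would be interesting to find a logical principle which is also sufficient.

\begin{thebibliography}{99}

\bibitem{Aberle} C.~B. Aberl\'e. Parametricity via cohesion. In \emph{Proceedings of MFPS XL}, 2024.

\bibitem{BCM} J.-P. Bernardy, T.~Coquand and G.~Moulin. A presheaf model of parametric type theory. \emph{Electron. Notes Theor. Comput. Sci.} 319, 2015.

\bibitem{BELS} A.~B. Booij, M.~H. Escard\'o, P.~LeF. Lumsdaine and M.~Shulman. Parametricity, automorphisms of the universe, and excluded middle. In \emph{TYPES 2016}, LIPIcs 97, 2018.

\bibitem{CH} E.~Cavallo and R.~Harper. Internal parametricity for cubical type theory. \emph{Log. Methods Comput. Sci.} 17(4), 2021.

\bibitem{DM} J.~D. Dixon and B.~Mortimer. \emph{Permutation Groups}. Springer, 1996.

\bibitem{Escardo} M.~H. Escard\'o. Injective types in univalent mathematics. \emph{Math. Structures Comput. Sci.} 31, 2021.

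\bibitem{FvdB} D.~Frumin and B.~van den Berg. A homotopy-theoretic model of function extensionality in the effective topos. \emph{Math. Structures Comput. Sci.} 29, 2019.

\bibitem{Johnstone} P.~T. Johnstone. Automorphisms of $\Omega$. \emph{Algebra Universalis} 9, 1979.

\bibitem{KHS} A.~Kaposi, S.~Huber and C.~Sattler. Gluing for type theory. In \emph{FSCD 2019}, LIPIcs 131, 2019.

\bibitem{Lurie} J.~Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.

\bibitem{NS} T.~Nikolaus and P.~Scholze. On topological cyclic homology. \emph{Acta Math.} 221, 2018.

\bibitem{RSS} E.~Rijke, M.~Shulman and B.~Spitters. Modalities in homotopy type theory. \emph{Log. Methods Comput. Sci.} 16(1), 2020.

\bibitem{Shelah} S.~Shelah. Every two elementarily equivalent models have isomorphic ultrapowers. \emph{Israel J. Math.} 10, 1971.

\bibitem{Shulman15} M.~Shulman. Univalence for inverse diagrams and homotopy canonicity. \emph{Math. Structures Comput. Sci.} 25, 2015.

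\bibitem{Shulman17} M.~Shulman. Univalence for inverse EI diagrams. \emph{Homology Homotopy Appl.} 19(2), 2017.

\bibitem{Shulman19} M.~Shulman. All $(\infty,1)$-toposes have strict univalent universes. arXiv:1904.07004, 2019.

\bibitem{Stenzel} R.~Stenzel. On notions of compactness, object classifiers, and weak Tarski universes. \emph{Math. Structures Comput. Sci.} 33, 2023.

\bibitem{hottbook} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
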